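\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ell}{\mathrm{Ell}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BCh}{\mathrm{BCh}}
\newcommand{\Wit}{\mathrm{Wit}}
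\newcommand{\pt}{\mathrm{pt}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\sq}{/\!\!/}

\begin{document}

\title[Localization on double loop stacks]{Supersymmetric localization on double loop stacks and equivariant elliptic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Differential forms on the double loop space of a quotient stack localize onto flat connections with parallel sections. We prove this for every compact Lie group $G$, every $G$-manifold and every Chern--Simons level. For closed manifolds the resulting cohomology is twisted complex analytic equivariant elliptic cohomology. The case of the trivial group is a theorem of Berwick-Evans. The case of a point gives the existence and classification of natural elliptic Bismut--Chern forms, whose localized integrals are twisted Witten genera.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
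\tableofcontents

\section{Introduction and statement of results}

Berwick-Evans proved that invariant differential forms on the double loop space of a manifold localize onto the constant maps, and therefore model complex analytic elliptic cohomology \cite[Theorems 1.3 and 1.4]{BE}. He used this to express the Witten genus as an integral over the double loop space, and he proposed the same complex as the target of an elliptic Bismut--Chern character. This paper computes the cohomology of that complex when the manifold is replaced by the quotient stack of any compact Lie group action and the differential is twisted by any Chern--Simons level.

The constant maps no longer see the answer. Forms localize instead onto flat connections with a parallel section, and the cohomology is equivariant elliptic cohomology. Applied to the classifying stack of connections, this determines all the natural closed forms that a connection produces on double loop spaces.

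\subsection{Prelude: Equivariant elliptic cohomology over $\C$}

Let $T=\R^2/\Z^2$, let $\HH$ be the upper half plane, and fix a subgroup $\Gamma<\SL_2(\Z)$ and a compact Lie group $G$. Let $\B$ be the space of pairs $(\tau,A)$, where $\tau\in\HH$ and $A$ is a connection on a principal $G$-bundle over $T$, modulo bundle isomorphisms covering $T\rtimes\Gamma$. Holonomy identifies the flat locus $\M\subset\B$ with
$$
\M\simeq\big(\HH\times\{(h_1,h_2)\in G^2\mid h_1h_2=h_2h_1\}/G\big)/\Gamma .
$$
The equivariant elliptic cohomology of a closed $G$-manifold $X$ is a complex of sheaves $\Ell_G(X)$ on $\M$. Near a commuting pair $h$, its sections are germs of $G^h$-invariant holomorphic maps
$$
\HH\times\g^h_\C\to\Omega^\bullet(X^h)[\beta,\beta^{-1}],\qquad |\beta|=-2,
$$
with the Cartan differential. This model is due to Berwick-Evans and Tripathy \cite{BET1}, who show that it refines Grojnowski's theory \cite{Gro} for connected groups and Devoto's \cite{Dev} for finite groups. A class in $H^4(BG;\Z)$ determines a Chern--Simons line bundle $L$, which we call a \emph{level}, and a twisted sheaf $\Ell_G(X;L)$. Full definitions are in \S\ref{sec:flat}.

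\subsection{Results 1: A double loop stack model}

Let $X\sq G$ be the stack of principal $G$-bundles with connection and an equivariant map to $X$. We define invariant forms on $\Map(T,X\sq G)$ as \cite{BE} does for manifolds, by their values on families. Together with the Dolbeault complex in $\tau$, they form a complex $(\CC^\bullet(\U),Q)$ for each open set $\U\subset\B$. At level zero,
$$
Q=\bar\partial+d-\beta^{-1}\iota_v,\qquad v=\tau\partial_x-\partial_y.
$$
For $G=1$ this is the complex with which \cite{BE} computes hypercohomology. The twisted differential is \eqref{eq:Q} below.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $X$ a closed $G$-manifold and $L$ a level. For every open set $\U\subset\B$ there is an isomorphism with hypercohomology,
$$
H^\bullet(\CC(\U),Q)\simeq\mathbf H^\bullet\big(\U\cap\M;\Ell_G(X;L)\big),
$$
natural in $X$ and $\U$. In particular, forms on the whole stack $\Map(T,X\sq G)$ compute the derived global sections of $\Ell_G(X;L)$.
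\end{thm}

No flatness or stability is imposed on the left. All bundles, all connections and all smooth sections are allowed. The theorem follows from a more precise statement about cochains. In \S\ref{sec:bouquets} we define a Dolbeault resolution $\E$ of $\Ell_G(X;L)$, whose sections we call \emph{smooth bouquets}. The complex $\E$ makes sense for noncompact $X$ as well.

\begin{thm}\label{thm:loc}
For every $G$-manifold $X$, level $L$ and open set $\U\subset\B$, restriction is a surjective quasi-isomorphism
$$
\rho\colon(\CC^\bullet(\U),Q)\to(\E^\bullet(\U),Q).
$$
Its kernel is already acyclic for the differential $\beta^{-1}\iota_v$.
\end{thm}

Taking $G=1$ recovers \cite[Theorem 1.4]{BE}, and fixing $\tau$ recovers \cite[Theorem 1.3]{BE}. The last sentence sharpens these results: the homology of contraction alone on $\Omega^\bullet(\Map(T,X))^T$ is $\Omega^\bullet(X)$.

\begin{ex}
Take $G=U(1)$, $X=\pt$, level zero and fixed $\tau$. Then $\M$ is an elliptic curve, and Theorem~\ref{thm:main} gives $H^\bullet(\M;\mathcal O)[\beta^{\pm1}]$, which is one-dimensional in every degree. The constant maps give $\C[\![\beta c_1]\!][\beta^{\pm1}]$. So restriction to constant maps is neither injective nor surjective on cohomology. In particular, the first Chern form has no natural closed extension to the double loop space.
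\end{ex}

\subsection{Results 2: Elliptic Bismut--Chern forms and their integrals}

A form on $\Map(T,\pt\sq G)$ assigns a form on $\Map(T,M)$ to each principal $G$-bundle with connection $Y\to M$, compatibly with pullback. The sheaf $\Ell_G(\pt;L)$ has zero differential. Its part of degree $-2j$ is a sheaf $\mathcal L_j$ on $\M$, whose global sections we call \emph{theta functions} of weight $j$. For connected $G$, a theta function $\vartheta$ is represented on a Cartan subalgebra by a holomorphic function $\vartheta^{\hol}(\tau,u)$; see \eqref{eq:hol}. The following is an elliptic counterpart of Bismut's construction \cite{Bis}.

\begin{thm}\label{thm:BCh}
Let $X=\pt$ and $\U=\B$.
\begin{enumerate}
\item Every theta function $\vartheta$ is the restriction of a $Q$-closed form $\BCh(\vartheta)$, which is unique up to $Q$-exact forms. More generally, $H^n(\CC,Q)\simeq\bigoplus_{q-2j=n}H^q(\M;\mathcal L_j)$.
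\item Let $G$ be simple and simply connected, let $L$ be the Chern--Simons level $k>0$, and fix $\tau$. Then $H^{\rm odd}=0$. A basis of $H^0$ is given by the forms $\BCh(\vartheta)$, for $\vartheta$ the characters of the irreducible positive energy representations of $LG$ at level $k$.
\item Let $G$ be connected and $L$ a Chern--Simons level. For $Y\to M$ with curvature $R_Y$, the restriction to constant maps is
$$
\BCh(\vartheta)|_M=\exp\Big(\frac{\beta^2\langle R_Y\wedge R_Y\rangle}{\tau-\bar\tau}\Big)\,\vartheta^{\hol}(\tau,-\beta R_Y).
$$
\item A trivialization of the level over $M$ (Definition~\ref{def:triv}) converts $\BCh(\vartheta)$ into a cocycle in the untwisted complex of $\Map(T,M)$.
\end{enumerate}
\end{thm}

Here $\langle-,-\rangle$ is the bilinear form of the level. Part (4) gives a map of the kind proposed in \cite[\S1.4]{BE}, with geometric cocycles consisting of a bundle with connection, a trivialization of the level and a theta function. Twisting also relaxes the string condition for integration.

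\begin{thm}\label{thm:int}
Let $G$ be connected and $L$ a Chern--Simons level. Let $Y\to M$ be a principal $G$-bundle with connection over a closed oriented Riemannian $n$-manifold. Suppose $H\in\Omega^3(M)$ satisfies
$$
dH=\langle R_Y\wedge R_Y\rangle-\pi i\,p_1(M).
$$
Then the localized integral $\omega\mapsto\langle\omega\rangle$ of \eqref{eq:int} is a chain map from the twisted complex of $\Map(T,M)$ to the Dolbeault complex $(\Omega^{0,\bullet}(\HH)[\beta^{\pm1}])^\Gamma$. If $n$ is even and $\vartheta$ has weight $j$, then
$$
\langle\BCh(\vartheta)\rangle=\int_M\Wit(M)\,\vartheta^{\hol}(\tau,-\beta R_Y)
$$
is the twisted Witten genus. It is holomorphic and has weight $j+n/2$ for $\Gamma$.
\end{thm}

For $G=1$, the form $H$ is a rational string structure up to a constant, and we recover the integration map of \cite[Theorem 1.6]{BE}. For any spin manifold one can take $Y$ to be the spin frame bundle, the level to be $p_1/2$, and $H=0$. Modularity of twisted Witten genera is itself well known \cite{Liu}.

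\subsection{Earlier work and remaining questions}

The model for all such results is the Jones--Petrack theorem for loop spaces \cite{JP}. For $G=1$, Coloma, Fiorenza and Landi gave another derivation of the Witten class from the double loop space \cite{CFL}.

Rezk proposed obtaining equivariant elliptic cohomology from double loop spaces \cite{Rez}. Spong carried this out for tori \cite{Sp1} and then for all compact Lie groups \cite{Sp2}. His construction works one compact abelian group of bundle automorphisms at a time, and takes a limit of Borel cohomology over finite complexes. The field theory of \cite{BET2} starts from fields that are already flat and parallel. The algebraic theories of Sibilla--Tomasini \cite{ST} and Bouaziz--Khan \cite{BK} use substacks of the mapping stack. Theorem~\ref{thm:main} treats the de~Rham complex of the entire smooth mapping stack, with the entire gauge group, and includes all twists and all higher sheaf cohomology.

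For simple, simply connected $G$, Dai and Han construct an elliptic Bismut--Chern character from traces in positive energy representations \cite{DH}. They prove convergence of their elliptic holonomy on gauged polystable double loops, and extend it to all double loops using the theorem of Dai, Liang and Zhang that quantization commutes with reduction \cite{DLZ}. For these groups the existence statement in Theorem~\ref{thm:BCh} overlaps with their work. The uniqueness, the classification and the passage to arbitrary compact groups and levels are, as far as we know, new. Our representatives depend on cutoff functions, and we have not compared them with the traces of \cite{DH}.

Two questions are left open here. We impose no growth condition at the cusp. We also integrate only over double loop spaces of manifolds, and do not construct a pushforward for $X\sq G$.

\subsection*{Outline}
Section~\ref{sec:physics} gives the physical picture. Section~\ref{sec:flat} studies fields near a flat connection and defines $\Ell_G(X;L)$ and $\E$. Theorems~\ref{thm:main} and~\ref{thm:loc} are proved in \S\ref{sec:loc}, and Theorems~\ref{thm:BCh} and~\ref{thm:int} in \S\ref{sec:BCh}. The appendix proves two lemmas by standard methods, in the form we need.

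\subsection*{Conventions}
The group $G$ need not be connected. Forms are complex valued, and $\delta=\tau-\bar\tau$. A map of Fr\'echet manifolds is smooth if it preserves smooth finite-dimensional families \cite{KM}. Commutators are graded. By \emph{fixed $\tau$} we mean the variant in which $\HH$ is replaced by a point, $\Gamma=1$ and $d\bar\tau$ is omitted. The arguments apply to it without change.

\section{Motivation from physics: The gauged sigma model}\label{sec:physics}

This section is informal, and nothing later depends on it. The gauged $\mathcal N=(0,1)$ sigma model has a connection $A$, a section $\phi$, and odd partners $\lambda$ and $\chi$. Up to constants, its supersymmetry is
$$
QA_{\bar z}=0,\quad QA_z=\lambda,\quad Q\lambda=F,\quad Q\phi=\chi,\quad Q\chi=\nabla_{\bar z}\phi .
$$
Invariant functions of these fields form the complex $\W$ of \S\ref{sec:WZ}. There is a $Q$-exact action with bosonic part $\int|F|^2+|\nabla_{\bar z}\phi|^2$, so one expects localization onto flat connections and parallel sections. Since $A_{\bar z}$ is closed and $A_z$ is not, the surviving dependence on the connection should be holomorphic.

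Without gauge fields the minima form the manifold $X$, and one can retract a neighborhood onto it. With gauge fields the minima form a singular space, because flatness is a quadratic equation and the space of parallel sections jumps. We therefore eliminate the nonzero modes near one flat connection at a time. The contraction part of $Q$ is linear over functions, so these local steps can be patched with a partition of unity.

\section{Flat connections and equivariant elliptic cohomology}\label{sec:flat}

\subsection{The space of fields}

Let $\SL_2(\Z)$ act on $\HH$ by fractional linear transformations, on $T$ by $(x,y)\mapsto(ax-by,dy-cx)$, and on $\beta$ by $\beta\mapsto\beta/(c\tau+d)$. Then $\beta^{-1}v$ is invariant. A \emph{symmetry} is an isomorphism of principal $G$-bundles over $T$ that covers an element of $T\rtimes\Gamma$. It acts on $\tau$ and $\beta$ through $\Gamma$. Without qualification, \emph{invariant} means invariant under all symmetries.

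For a bundle $P\to T$, write $\A_P$ for its connections, $\G_P$ for its gauge group, and $X_P$ for the sections of $P\times_GX$. A connection $A$ has covariant derivatives $\nabla_1,\nabla_2$ along $\partial_x,\partial_y$ and curvature $F\,dx\wedge dy$. Any other connection is $A+a$, with $a=a_1dx+a_2dy$ and $a_i\in\g_P$. The \emph{space of fields} is
$$
\Phi=\coprod_P\HH\times\A_P\times X_P,
$$
where $P$ runs over the countably many isomorphism classes. Give $\HH\times\A_P$ the holomorphic coordinates $\tau$ and $u=a(v)=\tau a_1-a_2$. Let $\D\subset T_\C\Phi$ be the common kernel of $d\tau$ and $du$. It is an invariant involutive subbundle, and $(d\bar\tau,da_1,d\phi)$ identifies it with $\C\oplus\g_{P,\C}\oplus T_\C X_P$. In these coordinates define the section
\begin{equation}\label{eq:xi}
\xi=(0,F,\nabla_v\phi),\qquad\nabla_v=\tau\nabla_1-\nabla_2 .
\end{equation}
Its component along $\A_P$ is the contraction of $v$ with the curvature, so $\beta^{-1}\xi$ is invariant. Since $\tau$ is not real, the zero set $Z$ of $\xi$ consists of the fields with $A$ flat and $\phi$ parallel.

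\subsection{Levels}\label{sec:levels}

A \emph{family} over a manifold $S$ is a principal $G$-bundle with connection on $S\times T$, together with a section $\phi$ of the associated bundle with fiber $X$. Decompose the curvature as
$$
R=\varphi+\psi_1\wedge dx+\psi_2\wedge dy+F\,dx\wedge dy,
$$
and let $\chi$ be the covariant derivative of $\phi$ along $S$. Locally on $S$ the bundle is $S\times P$. A family is then a pair $(\sigma,\theta)$, where $\sigma\colon S\to\A_P\times X_P$ and $\theta\in\Omega^1(S;\g_P)$ is the part of the connection along $S$. At a point where $\theta$ vanishes, $(\psi_1,\psi_2,\chi)=d\sigma$ and $\varphi=d\theta$.

\begin{defn}
A \emph{level} consists of an $\mathrm{Ad}$-invariant complex symmetric form $\langle-,-\rangle$ on $\g$ and, for each $G$-bundle with connection on $S\times T$, a line bundle with connection $(L,d_L)$ on $S$. It is required to be functorial for pullback in $S$ and for isomorphisms covering maps $(s,t)\mapsto(s,\gamma t+t_0(s))$, with $\gamma\in\SL_2(\Z)$. Its curvature is required to be
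\begin{equation}\label{eq:curv}
d_L^2=\int_T\langle R\wedge R\rangle=2\int_T\big(\langle F,\varphi\rangle-\langle\psi_1\wedge\psi_2\rangle\big)\,dx\,dy .
\end{equation}
\end{defn}

Classical Chern--Simons theory attaches a level to each $k\in H^4(BG;\Z)$ \cite{Fre}. We normalize it so that $\langle R\wedge R\rangle$ represents $2\pi ik$. Level zero is the trivial line bundle.

Functoriality for the family $(\sigma,t\theta)$ over $S\times\R$ shows that only the connection of $L$ depends on $\theta$. Thus $L$ is pulled back from $\A_P$, where the families with $\theta=0$ give it a connection. Parallel transport along rays from a point $A\in\A_P$ trivializes $L$, equivariantly for the stabilizer of $A$. We call this the \emph{radial trivialization}. On $\D$ we have $da_2=\tau\,da_1$, so \eqref{eq:curv} vanishes there. Hence $L$ is holomorphic on $\HH\times\A_P$.

\subsection{Fields near a flat connection}\label{sec:near}

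In this subsection $\Gamma=1$ unless we say otherwise. Fix a flat connection $A$ on $P$. Write $G^A\subset\G_P$, $\g^A\subset\g_P$ and $X^A\subset X_P$ for the parallel sections. Evaluation at a point identifies these with the fixed points $G^h$, $\g^h$ and $X^h$ of the holonomy. Let $K$ be the compact group of symmetries of $P$ that fix $A$. It is generated by $G^A$ and by parallel transport along translations. Every symmetry of $P$ is the product of a gauge transformation and an element of $K$. Define the finite-dimensional manifold
$$
\Phi_A=\HH\times\{A+c\mid c_1,c_2\in\g^A\}\times X^A\subset\Phi,\qquad\D_A=\D\cap T_\C\Phi_A .
$$
On $\Phi_A$ we have $\xi=(0,[c_1,c_2],u\cdot\phi)\in\D_A$.

Parallel transport fixes $\Phi_A$ pointwise, and it also acts trivially on $L|_{\Phi_A}$. Indeed, since $A$ is flat, a one-parameter group of parallel transports is an automorphism of the constant family $A$ over $\R$. It therefore acts on $L_A$ by a constant function on $\R$, which must be $1$. The radial trivialization gives the claim at the other points. So $K$-invariance and $G^A$-invariance agree on $\Phi_A$.

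Call $A+a$ \emph{Coulomb} if $\nabla_1a_1+\nabla_2a_2=0$. The next lemma is proved in the appendix.

\begin{lem}\label{lem:slice}
For all small $\epsilon>0$ there is a smooth map $a\mapsto g(a)\in\G_P$ on the ball $\|a\|_{L^4}<\epsilon$ such that $g(a)^*(A+a)=A+a'$ is Coulomb and $\|a'\|_{L^4}\le C\|a\|_{L^4}$. Here $C$ is independent of $\epsilon$, and $g(a)=1$ when $A+a$ is Coulomb. Any gauge transformation relating two Coulomb connections in this ball lies in $G^A$.
\end{lem}

Let $\Sigma$ be the set of Coulomb connections in the ball. The lemma shows that $\G_P\Sigma$ is open. It also shows that smooth invariant objects over $\G_P\Sigma$ are the same as smooth $K$-invariant objects over $\Sigma$.

Now suppose $X=V$ is an orthogonal representation. Take the $L^2$ decompositions $\g_P=\g^A\oplus\g^\perp$ and $V_P=V^A\oplus V^\perp$, and put $W=\g^\perp\oplus V^\perp$. By Hodge theory, Coulomb fields are uniquely of the form
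$$
a_1=c_1-\nabla_2b,\qquad a_2=c_2+\nabla_1b,\qquad\phi=\phi_0+\phi_\perp,
$$
with $p=(\tau,A+c,\phi_0)\in\Phi_A$ and $w=(b,\phi_\perp)\in W$. This identifies them $K$-equivariantly with $\Phi_A\times W$. Our coordinates on $\D$ give $\D=\D_A\oplus W_\C$.

\begin{lem}\label{lem:lin}
Fix $\tau_0$. For $\tau$ near $\tau_0$ and $\|a\|_{L^4}$ small, there is a smooth $K$-equivariant family $J(p,w)$ of automorphisms of $\D_A\oplus W_\C$, with smooth inverse, such that $J$ is the identity on $\D_A$ and
$$
\xi(p,w)=J(p,w)\big(\xi(p,0)+w\big).
$$
\end{lem}

\begin{proof}
Put $\Delta=\nabla_1^2+\nabla_2^2$. The curvature of $A+a$ is $\Delta b+[a_1,a_2]$, and its covariant derivative along $v$ is $\nabla_v+u$. Expanding gives $\xi(p,w)=\xi(p,0)+N(p,w)w$, where $N(p,w)\colon W_\C\to\g_{P,\C}\oplus V_{P,\C}$ sends $(b',\phi')$ to
$$
\Big(\Delta b'+[a_1,\nabla_1b']-[\nabla_2b',c_2],\ \ (\nabla_v+u)\phi'-(\tau\nabla_2b'+\nabla_1b')\cdot\phi_0\Big).
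$$
Define $J$ to be the identity on $\D_A$ and $N$ on $W_\C$. It remains to invert $\Pi N$, where $\Pi$ is the projection to $W_\C$. This operator is block triangular, so it suffices to invert the diagonal blocks.

At $a=0$ and $\tau=\tau_0$ these blocks are $\Delta\colon H^2\to L^2$ and $\nabla_v\colon H^1\to L^2$, acting on $\g^\perp_\C$ and $V^\perp_\C$. The commuting skew-adjoint operators $\nabla_1,\nabla_2$ have discrete joint spectrum $\{(i\lambda_1,i\lambda_2)\}$, which omits zero on these spaces. Since $|\tau_0\lambda_1-\lambda_2|$ is comparable to $|\lambda|$, both blocks are invertible. Because $H^1\subset L^4$, the remaining terms have operator norm $O(\|a\|_{L^4}+|\tau-\tau_0|)$, so invertibility persists. Each block differs from an elliptic operator with smooth coefficients by a finite rank smoothing operator. By elliptic regularity it is invertible on all higher Sobolev spaces. Inversion is smooth on each of these, and hence on smooth sections.
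\end{proof}

To handle general $X$ we use equivariant embeddings \cite[Chapter VI]{Bre}. Every orbit has an invariant neighborhood $X'$ that embeds as a closed submanifold of a representation $V$. If $X$ is closed we can take $X'=X$. By the tubular neighborhood theorem, $X'$ is an equivariant retract of an invariant open subset of $V$. A parallel section takes values in one orbit, so all nearby sections take values in such an $X'$.

\begin{cor}\label{cor:local}
Let $z=(\tau_0,A,\phi)\in Z$.
\begin{enumerate}
\item Every point of $Z$ near $z$ is gauge equivalent to a point of $\Phi_A$ near $z$.
\item A symmetry relating two points of $\Phi_A$ near $Kz$ lies in $K$.
\item If $z'=(\tau',A',\phi')\in Z\cap\Phi_A$ is near $z$, then $G^{A'}\subset G^A$, and $\Phi_{A'}\subset\Phi_A$ near the orbit $G^{A'}z'$.
\end{enumerate}
For closed $X$, these statements hold uniformly in $\phi\in X^A$.
\end{cor}

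\begin{proof}
Embed in $V$. By Lemma~\ref{lem:lin}, a zero of $\xi$ on the slice has $w=0$. With Lemma~\ref{lem:slice} this gives (1). It also gives $V^{A'}\subset V^A$, and the case $V=\g$ gives $\g^{A'}\subset\g^A$. The remaining claims follow from the last sentence of Lemma~\ref{lem:slice}.
\end{proof}

Let $\|\xi\|$ be the $L^2$ norm defined by $G$-invariant metrics on $\g$ and $X$. The function $\|\xi\|^2$ is smooth and invariant, and it vanishes exactly on $Z$. For any $\Gamma$, we also fix $m\in C^\infty(\HH)$ such that
\begin{equation}\label{eq:cut}
\sum_{\gamma\in\Gamma}\gamma^*m=1,
\end{equation}
with the sum locally finite. This exists because $\Gamma$ acts properly.

\begin{lem}\label{lem:pou}
Let $\Gamma$ be arbitrary and $O\subset\Phi$ an invariant open set. Every cover of $O$ by invariant open sets that includes $O\setminus Z$ has a subordinate smooth invariant partition of unity.
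\end{lem}

\begin{proof}
Suppose first that $\Gamma=1$. Let $\ell\colon\R\to[0,\infty)$ be smooth and positive exactly on $(0,\infty)$. Given $z\in Z$ and $X=V$, consider the function
$$
f_0(p)\,\ell\big(r^2-\|w\|^2_{H^s}\big)
$$
on the slice. Here $f_0$ is a $K$-invariant bump function around $Kz$, and the Sobolev norm is $K$-invariant. Its support lies in any given neighborhood of $Kz$ if $r$ and the support of $f_0$ are small and $s$ is large. Extend it by invariance and then by zero. The result is smooth. Indeed, it vanishes outside the closed set of connections within a small $L^4$ distance of $\G_PA$, and this set lies in $\G_P\Sigma$ by Lemma~\ref{lem:slice}. For general $X$, restrict such a function along $X'\subset V$. For $s\ge2$ it is supported on sections valued in a fixed compact subset of $X'$, so it again extends by zero.

Since $\Phi$ is second countable, the positivity sets of countably many such functions cover $Z\cap O$. Add the functions $\ell(\|\xi\|^2-1/j)$ for $j\ge1$, and enumerate the result as $f_1,f_2,\dots$. The functions $f_n\prod_{j<n}\ell(1/n-f_j)$ form a locally finite family on $O$ with no common zero. Divide them by their sum. For general $\Gamma$, replace each resulting function $f$ by $\sum_\gamma\gamma^*(mf)$.
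\end{proof}

\subsection{Bouquets}\label{sec:bouquets}

The following definition adapts those of \cite{BG,DV,BET1}.

\begin{defn}
A \emph{smooth bouquet} on an invariant open set $O\subset\Phi$ assigns to each $z=(\tau,A,\phi)\in Z\cap O$ a germ $\omega_z$, along $G^Az$, of a $G^A$-invariant section of $\Lambda^\bullet\D_A^*\otimes L[\beta^{\pm1}]$ on $\Phi_A$. We require that
\begin{enumerate}
\item the collection $\{\omega_z\}$ is invariant under symmetries;
\item for $z'\in Z\cap\Phi_A$ near $z$, the germ $\omega_{z'}$ is the restriction of $\omega_z$.
\end{enumerate}
The differential is $Q=d_L-\beta^{-1}\iota_\xi$, with $d_L$ taken along $\D_A$. A bouquet is \emph{holomorphic} if each $\omega_z$ is a holomorphic function of $(\tau,u)$ with values in $L\otimes\Omega^\bullet(X^A)[\beta^{\pm1}]$.
\end{defn}

The identity $Q^2=0$ will follow from the surjectivity of $\rho$, whose proof does not use it. On holomorphic bouquets, $Q$ is the Cartan differential $d-\beta^{-1}\iota_u$. For $\Gamma=1$, Corollary~\ref{cor:local} gives the identification
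\begin{equation}\label{eq:stalk}
\{\text{germs of bouquets at }z\}\simeq\{\text{germs along $Kz$ of $K$-invariant forms on $\D_A$}\}.
\end{equation}

Write $\E(\U)$ for the smooth bouquets on the preimage of $\U\subset\B$. This depends only on $\U\cap\M$, so $\E$ is a complex of sheaves on $\M$. For closed $X$, define $\Ell_G(X;L)\subset\E$ to be the subcomplex of holomorphic bouquets. Up to normalization, this is the sheaf of \cite{BET1}, pushed forward to the coarse moduli space and with no condition at the cusp.

\begin{prop}\label{prop:dolb}
For closed $X$, the inclusion $\Ell_G(X;L)\to\E$ is a quasi-isomorphism into a complex of fine sheaves. Hence $H^\bullet(\E(\U))\simeq\mathbf H^\bullet(\U\cap\M;\Ell_G(X;L))$.
\end{prop}

\begin{proof}
Fineness follows from Lemma~\ref{lem:pou} for $X=\pt$. Stalks for general $\Gamma$ are the invariants of a finite group in the stalks for $\Gamma=1$, so assume $\Gamma=1$. By \eqref{eq:stalk} and compactness, the stalk of $\E$ at $(\tau,A)$ consists of invariant germs of $(0,\bullet)$-forms on $\HH\times\g^A_\C$ with values in $L\otimes\Omega^\bullet(X^A)[\beta^{\pm1}]$. The differential is $\bar\partial$ plus terms that do not raise the antiholomorphic degree.

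Suppose that $Q\omega$ is holomorphic and that the top antiholomorphic component $\omega_q$ of $\omega$ has $q>0$. Then $\bar\partial\omega_q=0$. The Dolbeault lemma with parameters, followed by averaging over $G^A$, gives $\omega_q=\bar\partial\eta$. Replacing $\omega$ by $\omega-Q\eta$ lowers $q$. When $q=0$, we find $\bar\partial\omega=0$, so $\omega$ is holomorphic. Thus the quotient complex has acyclic stalks. Finally, $\M$ is metrizable and finite-dimensional, so complexes of fine sheaves compute hypercohomology even when unbounded.
\end{proof}

\section{Localization on the double loop stack}\label{sec:loc}

\subsection{The complex}

The $S$-points of $\Map(T,X\sq G)$ are the families over $S$. Write $A_s$ for the connection on $\{s\}\times T$.

\begin{defn}
A \emph{$k$-form over $\U\subset\B$} assigns to each family an $L$-valued $k$-form, not involving $d\tau$, on
$$
\{(\tau,s)\in\HH\times S\mid[\tau,A_s]\in\U\}.
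$$
The assignment must respect pullback in $S$ and isomorphisms of families. Let $\CC^n(\U)$ consist of the $T\rtimes\Gamma$-invariant series $\sum_{k-2j=n}\beta^j\omega_k$, where $\omega_k$ is a $k$-form. Infinite series are allowed, as in \cite{BE}.
\end{defn}

Given a family $\mathsf p$ over $S$, pull it back along $(s,t',t)\mapsto(s,t'+t)$ to get a family $\mathsf p^T$ over $S\times T$. For a constant vector field $\zeta$ on $T$, define $(\iota_\zeta\omega)(\mathsf p)$ by contracting $\omega(\mathsf p^T)$ with $\zeta$ and restricting to $t'=0$. Since $(\mathsf p^T)^T$ is the pullback of $\mathsf p^T$ along addition, $\iota_\zeta$ is the ordinary contraction on the families $\mathsf p^T$. If $\omega$ is $T$-invariant, then so is the form $\omega(\mathsf p^T)$. By functoriality, the line bundle of $\mathsf p^T$ is pulled back from $S$ together with its connection. Cartan's formula therefore gives $[d_L,\iota_\zeta]=0$ on invariant forms.

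The form $\Psi=\int_T\langle\varphi\wedge\varphi\rangle\,dx\,dy$ is closed and invariant, and \eqref{eq:curv} reads $d_L^2=\iota_{\partial_y}\iota_{\partial_x}\Psi$. With $\bar v=\bar\tau\partial_x-\partial_y$, define
\begin{equation}\label{eq:Q}
Q=\bar\partial+d_L-\beta^{-1}\iota_v+\Upsilon,\qquad
\Upsilon=\frac{\beta}{\delta}\,\iota_{\bar v}\Psi-\frac{\beta^2}{\delta^2}\,d\bar\tau\wedge\Psi .
\end{equation}
This is a two-dimensional analog of the twisted differential of Han and Mathai \cite{HM}.

\begin{lem}
The operator $Q$ preserves $\CC^\bullet(\U)$, has degree one, and squares to zero.
\end{lem}

\begin{proof}
The expressions $\beta^{-1}v$, $\beta\bar v/\delta$ and $\beta^2d\bar\tau/\delta^2$ are $\SL_2(\Z)$-invariant. We have
\begin{equation}\label{eq:vv}
\iota_v\iota_{\bar v}=\delta\,\iota_{\partial_y}\iota_{\partial_x},\qquad\partial_{\bar\tau}(\bar v/\delta)=v/\delta^2 .
\end{equation}
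Hence $d\Upsilon=0$ and $\beta^{-1}\iota_v\Upsilon=\iota_{\partial_y}\iota_{\partial_x}\Psi+\bar\partial\Upsilon$. Since $v$ is holomorphic in $\tau$ and $\Upsilon$ is odd,
$$
Q^2=d_L^2+(\bar\partial+d-\beta^{-1}\iota_v)\Upsilon=0.\qedhere
$$
\end{proof}

\subsection{Wess--Zumino gauge}\label{sec:WZ}

From now until the proof of Theorem~\ref{thm:loc}, take $\Gamma=1$ and suppress $\beta$. The next lemma extends a theorem of Freed and Hopkins \cite{FH} to the gauge group. It is proved in the appendix.

\begin{lem}\label{lem:FH}
On families with fiber $P$, every $k$-form is uniquely a sum of terms
$$
\omega_{ij}\big(\tau,\sigma;\,(\psi_1,\psi_2,\chi)^{i};\,\varphi^{j}\big),\qquad i+2j=k,
$$
and $d\bar\tau$ times such terms with $i+2j=k-1$. Here $\omega_{ij}$ is a smooth gauge-invariant $L$-valued function, which is alternating multilinear in $i$ tangent vectors to $\A_P\times X_P$ and symmetric multilinear in $j$ elements of $\g_P$. Every such sum defines a form.
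\end{lem}

Let $\W^k(\U)$ be the invariant sections of $\Lambda^k\D^*\otimes L$ on the preimage of $\U$ in $\Phi$. Evaluating a form on families with $\theta=0$, and then restricting to $\D$, defines a map $\rho_1$ to $\W$. Put $\psi_v=\tau\psi_1-\psi_2$. In terms of Lemma~\ref{lem:FH}, the map $\rho_1$ sets $\varphi=\psi_v=0$.

\begin{lem}\label{lem:WZ}
The map $\rho_1$ is surjective. It takes $\iota_v$ to $\iota_\xi$ and $Q$ to $d_L-\beta^{-1}\iota_\xi$. Its kernel is acyclic for $\iota_v$.
\end{lem}

\begin{proof}
Use the variables $d\bar\tau,\psi_1,\chi,\psi_v,\varphi$. The curvature and covariant derivative of $\mathsf p^T$ are pulled back from those of $\mathsf p$. So $\iota_v$ is the odd derivation that is linear over functions and acts by
$$
\psi_1\mapsto F,\qquad\chi\mapsto\nabla_v\phi,\qquad\varphi\mapsto-\psi_v,\qquad\psi_v\mapsto0,\qquad d\bar\tau\mapsto0 .
$$
It preserves the grading by the total number $\nu$ of arguments $\psi_v$ and $\varphi$. The part with $\nu=0$ is $(\W,\iota_\xi)$ by \eqref{eq:xi}, and $\rho_1$ is the projection to it. Let $\kappa$ be the odd derivation sending $\psi_v$ to $-\varphi$ and killing functions and the other variables. It preserves invariance, and $[\iota_v,\kappa]=\nu$. So the part with $\nu>0$ is acyclic.

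Exterior differentiation commutes with restriction to the involutive subbundle $\D$. Every term of $\Upsilon$ contains $\varphi$, so $\rho_1\Upsilon=0$. This proves the statement about $Q$.
\end{proof}

\subsection{Localization}

Restriction to the manifolds $\Phi_A$ defines $\rho_2\colon\W\to\E$, which commutes with $d_L$ and $\iota_\xi$. The map of Theorem~\ref{thm:loc} is $\rho=\rho_2\rho_1$.

\begin{lem}\label{lem:koszul}
Let $z\in Z$. The following hold on small enough invariant neighborhoods of $z$.
\begin{enumerate}
\item Any given bouquet is $\rho_2$ of an invariant form on $\D$.
\item If $\omega$ is a given invariant form on $\D$ with $\iota_\xi\omega=0$ and $\rho_2\omega=0$, then $\omega=\iota_\xi\eta$ for an invariant form $\eta$ with $\rho_2\eta=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Maps of $G$-manifolds induce pullbacks that commute with $\rho_2$ and $\iota_\xi$, so both statements pass to equivariant retracts. They are also local. We may therefore assume that $X=V$ is a representation.

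By Lemma~\ref{lem:slice}, invariant forms near $z$ are $K$-invariant sections of $\Lambda^\bullet\D^*\otimes L$ on $B\times W_0$. Here $B$ is a $K$-invariant neighborhood of $Kz$ in $\Phi_A$, and $W_0\subset W$ is a ball for a $K$-invariant Sobolev norm. Trivialize $L$ radially from $A$. By \eqref{eq:stalk}, the map $\rho_2$ sets $w=0$ and restricts to $\D_A$. Pullback along the projections to $B$ and $\D_A$ proves (1).

For (2), precompose all forms with the automorphism $J$ of Lemma~\ref{lem:lin}. This leaves $\rho_2$ unchanged and replaces $\xi$ by $\xi(p,0)+w$. Regard a section of $\Lambda^\bullet(\D_A\oplus W_\C)^*$ as a differential form on $W_0$ with values in $\Lambda^\bullet\D_A^*$, depending on the parameter $p\in B$. Let $d_W$ be the de~Rham differential of $W_0$, and let $r_t(w)=tw$. Since $\xi(p,0)$ does not depend on $w$, the commutator $[d_W,\iota_\xi]$ is the Lie derivative along the Euler vector field, and $r_t^*$ commutes with $\iota_\xi$.

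After shrinking $B$, the hypothesis $\rho_2\omega=0$ says that $r_0^*\omega=0$. Therefore
$$
\omega'=\int_0^1r_t^*\omega\,\frac{dt}{t}
$$
is smooth and $K$-invariant. It satisfies $\iota_\xi\omega'=0$, and its Lie derivative along the Euler field is $\omega$. So $\eta=d_W\omega'$ satisfies $\iota_\xi\eta=\omega$. Every term of $\eta$ has positive form degree along $W_0$, so $\rho_2\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
First let $\Gamma=1$. The maps $\rho_2$ and $\iota_\xi$ are linear over invariant functions. Given a bouquet, choose local extensions by Lemma~\ref{lem:koszul}(1), take the zero form off $Z$, and patch with Lemma~\ref{lem:pou}. This proves that $\rho_2$ is surjective.

Now let $\omega\in\W^k(\U)$ satisfy $\rho_2\omega=0$ and $\iota_\xi\omega=0$. Off $Z$ we use the classical device of \cite{BV,JP,BE}. The Hermitian $L^2$ product gives an invariant $1$-form $\alpha=(-,\xi)/\|\xi\|^2$ with $\iota_\xi\alpha=1$, so $\omega=\iota_\xi(\alpha\wedge\omega)$ there. Near each point of $Z$, Lemma~\ref{lem:koszul}(2) gives a primitive in the kernel of $\rho_2$. Patching gives a global primitive in that kernel. Combined with Lemma~\ref{lem:WZ}, this shows that $\rho$ is surjective and that $\ker\rho$ is acyclic for $\iota_v$.

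For general $\Gamma$, the complexes are the $\Gamma$-invariants in those for $\Gamma=1$ over the preimage of $\U$. The maps $\rho$ and $\beta^{-1}\iota_v$ are $\Gamma$-equivariant and linear over $C^\infty(\HH)$. If $\eta$ is an extension or a primitive of a $\Gamma$-invariant element, then by \eqref{eq:cut} so is the invariant element $\sum_\gamma\gamma^*(m\eta)$. Both conclusions therefore persist.

It remains to pass from $\iota_v$ to $Q$. The operator $Q+\beta^{-1}\iota_v$ raises form degree. Let $\omega\in\ker\rho$ be $Q$-closed, with lowest term $\beta^j\omega_k$. Then $\iota_v\omega_k=0$. Hence $\beta^j\omega_k=\beta^{-1}\iota_v\eta$ for some $\eta\in\ker\rho$ of form degree $k+1$. The cocycle $\omega+Q\eta$ begins in form degree at least $k+2$. Repeating this produces a series of corrections with one term in each form degree. Its sum lies in $\ker\rho$ and is a primitive of $-\omega$. So $\ker\rho$ is acyclic for $Q$.
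\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:loc} with Proposition~\ref{prop:dolb}. Both maps in $\CC\to\E\leftarrow\Ell_G(X;L)$ are natural in $X$ and $\U$.
\end{proof}

\section{Bismut--Chern forms and integration via localization}\label{sec:BCh}

\subsection{The elliptic Bismut--Chern character}

Let $Y\to M$ be a principal $G$-bundle with connection. A map $S\times T\to M$ pulls $Y$ back to a family. Thus $L$ and $\Psi$ are defined on $\Map(T,M)$, and \eqref{eq:Q} defines the \emph{twisted complex} of $\Map(T,M)$. The complex of $\Map(T,\pt\sq G)$ maps to it.

\begin{defn}\label{def:triv}
A \emph{trivialization of the level over $M$} consists of a $3$-form $H$ with $dH=\langle R_Y\wedge R_Y\rangle$ and an invariant trivialization of $L$ over $\Map(T,M)$ in which
$$
d_L=d+\iota_{\partial_y}\iota_{\partial_x}\bar H,\qquad\bar H=\int_T\mathrm{ev}_t^*H\,dx\,dy .
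$$
\end{defn}

These are the data obtained by transgressing a geometric string structure; compare \cite{Bun,Wal}.

Suppose that $G$ is connected and $L$ is a Chern--Simons level. Then $(L,d_L)$ is canonically trivial on families pulled back from $S$, compatibly with $\SL_2(\Z)$. Choose a maximal torus with Lie algebra $\ft$. Consider the families with this torus as structure group that are constant along $T$, given by $a_1,a_2\colon S\to\ft$ and $\theta\in\Omega^1(S;\ft)$. For these, $F=0$, $\psi_i=da_i$ and $d\varphi=0$. Put $\bar u=\bar\tau a_1-a_2$. By \eqref{eq:curv}, in the radial trivialization from $a=0$ we have
$$
d_L=d-\langle a_1,da_2\rangle+\langle a_2,da_1\rangle .
$$
It follows that $e^{\langle a_1,u\rangle}$ is a holomorphic frame. So a theta function restricts to these connections as
\begin{equation}\label{eq:hol}
\vartheta=e^{\langle a_1,u\rangle}\,\vartheta^{\hol}(\tau,u),\qquad a_1=(u-\bar u)/\delta,
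\end{equation}
with $\vartheta^{\hol}$ holomorphic on $\HH\times\ft_\C$. For weight $j$, we include the factor $\beta^j$ in $\vartheta^{\hol}$.

\begin{proof}[Proof of Theorem~\ref{thm:BCh}]
(1) A theta function is a cocycle in $\E$. Since $\rho$ is surjective with acyclic kernel, it lifts to a cocycle, and any two lifts differ by a coboundary. The last statement is Theorem~\ref{thm:main} for a complex of sheaves with zero differential.

(2) In a simply connected group every commuting pair lies in a maximal torus. Hence $\M=\mathcal T/\mathsf W$, where $\mathcal T$ is the abelian variety of flat connections for the maximal torus and $\mathsf W$ is the Weyl group. The group $G$ acts trivially on the fiber of $L$ at the trivial connection. So $L$ descends to $\mathcal T$, where it is ample for $k>0$ by \eqref{eq:curv}. Chevalley's restriction theorem, applied to holomorphic germs for each $G^A$, identifies $\mathcal L_0$ with the $\mathsf W$-invariant part of the direct image of $L$. Therefore $H^q(\M;\mathcal L_0)=H^q(\mathcal T;L)^{\mathsf W}$, which vanishes for $q>0$. For $q=0$ this is the space of Weyl-invariant theta functions of level $k$. The irreducible characters of level $k$ are a basis of that space \cite{Loo,KP}. Now apply (1).

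(3) On constant maps $\psi_i=0$. By Lemma~\ref{lem:FH} and parity, $\BCh(\vartheta)|_M$ is then an invariant power series in $\varphi=R_Y$, with no $d\bar\tau$ term. It suffices to compute it for $\varphi\in\ft$ and fixed $\tau$. On the abelian families above, \eqref{eq:Q} becomes
$$
Q=d+\frac{\langle u-2\beta\varphi,d\bar u\rangle-\langle\bar u,du\rangle}{\delta}+\beta^{-1}\,du\cdot\frac{\partial}{\partial\varphi}.
$$
This raises the degree in $du,d\bar u$ by exactly one. So the part $\omega_0(u,\bar u,\varphi)$ of $\BCh(\vartheta)$ containing neither is closed. Put $f=e^{\langle\bar u,u-2\beta\varphi\rangle/\delta}\omega_0$, a formal power series in $\varphi$. The equation $Q\omega_0=0$ says
$$
\partial_{\bar u}f=0,\qquad\partial_\varphi f=-\beta\,\partial_uf .
$$
Thus $f$ is the Taylor expansion of $f_0(u-\beta\varphi)$, where $f_0=f|_{\varphi=0}$. Since $\omega_0|_{\varphi=0}=\vartheta$, equation \eqref{eq:hol} gives $f_0(u)=e^{\langle u,u\rangle/\delta}\vartheta^{\hol}(\tau,u)$. Setting $u=\bar u=0$ proves the formula.

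(4) Let $Q_0=\bar\partial+d-\beta^{-1}\iota_v$ be the untwisted differential, and define the invariant element of degree zero
$$
\mathsf B=\frac{\beta}{\delta}\,\iota_{\bar v}\bar H-\frac{\beta^2}{\delta^2}\,d\bar\tau\wedge\bar H .
$$
From $d\bar H=\Psi$ and \eqref{eq:vv} we get $Q_0\mathsf B=-\Upsilon-\iota_{\partial_y}\iota_{\partial_x}\bar H$. So in the given trivialization $Q=e^{\mathsf B}Q_0e^{-\mathsf B}$. The required cocycle is $e^{-\mathsf B}\BCh(\vartheta)$.
\end{proof}

\subsection{The localized integral}

Let $R_M$ be the Levi-Civita curvature of $M$, so that $p_1(M)=-\mathrm{Tr}(R_M^2)/8\pi^2$. Let $E_{2j}=\sum_{(r,s)\ne0}(r\tau+s)^{-2j}$, where the sum for $j=1$ is taken over $s$ first. The Witten form is
$$
\Wit(M)=\exp\Big(\sum_{j\ge1}\frac{\beta^{2j}\,\mathrm{Tr}(R_M^{2j})}{4j\,(2\pi i)^{2j}}\,E_{2j}\Big).
$$
It is the reciprocal of the regularized Pfaffian of the normal directions to $M\subset\Map(T,M)$, as in \cite[\S5]{BE}. For $H$ as in Theorem~\ref{thm:int}, define
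\begin{equation}\label{eq:int}
\langle\omega\rangle=\int_M\Xi\wedge\omega|_M,\qquad
\Xi=\Wit(M)\exp\Big(-\frac{\pi i\beta^2}{\delta}\,p_1(M)+\frac{\beta^2}{\delta^2}\,d\bar\tau\wedge H\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
The first term in the exponential replaces $E_2$ by $E_2-2\pi i/\delta$, which is modular of weight two. Hence $\Xi$ is $\SL_2(\Z)$-invariant. Moreover,
$$
(\bar\partial+d)\Xi=-\frac{\beta^2}{\delta^2}\,d\bar\tau\wedge\big(\pi i\,p_1(M)+dH\big)\,\Xi=\Upsilon|_M\wedge\Xi .
$$
The contractions vanish on constant maps, so $Q$ restricts to $\bar\partial+d+\Upsilon|_M$. Therefore $(\bar\partial+d)(\Xi\wedge\omega|_M)=\Xi\wedge(Q\omega)|_M$. By Stokes' theorem, \eqref{eq:int} is a chain map of degree $-n$.

Let $n$ be even and $\omega=\BCh(\vartheta)$. The $d\bar\tau\wedge H$ term integrates to zero by parity. By Theorem~\ref{thm:BCh}(3), the remaining integrand is
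$$
e^{\beta^2dH/\delta}\,\Wit(M)\,\vartheta^{\hol}(\tau,-\beta R_Y).
$$
The first factor does not affect the integral, by Stokes' theorem. The result is holomorphic in $\tau$, is $\Gamma$-invariant, and has degree $-2j-n$. So it has weight $j+n/2$.
\end{proof}

\appendix

\section{Forms on the mapping stack and the Coulomb gauge}

\begin{proof}[Proof of Lemma~\ref{lem:FH}]
The tensors $\psi_i,\chi,\varphi$ are natural and gauge covariant, so each sum in the statement defines a form. For the converse we follow the method of \cite{FH}. Treat $\tau$ as a parameter and the coefficient of $d\bar\tau$ separately. It suffices to evaluate a $k$-form $\omega$ at the origin of $S=\R^n$. After a gauge transformation we may assume $\theta(0)=0$. Choose a chart of $\A_P\times X_P$ centered at $\sigma(0)$, and trivialize $L$.

The value $\omega(\sigma,\theta)_0\in\Lambda^k(\R^n)^*_\C$ depends smoothly on any finite-dimensional smooth variation of $(\sigma,\theta)$. This follows by applying naturality to the total space of the variation. For the dilations $r_t$ of $\R^n$, naturality gives
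$$
\omega(r_t^*\sigma,r_t^*\theta)_0=t^k\,\omega(\sigma,\theta)_0 .
$$
Give a derivative of order $l$ of $\sigma$ the weight $l$, and one of $\theta$ the weight $l+1$. Truncating the Taylor series after weight $k$ changes $(r_t^*\sigma,r_t^*\theta)$ by $t^{k+1}$ times a smooth family. It therefore changes the left side by $O(t^{k+1})$. Dividing by $t^k$ and letting $t\to0$ shows that the value is unchanged by truncation.

Now restrict the Taylor coefficients to lie in any finite-dimensional subspace. The value is a smooth function of them that is homogeneous of weight $k$, and hence is a polynomial. It is $\mathrm{GL}_n(\R)$-equivariant. After polarization, it is built from equivariant linear maps $((\R^n)^*)^{\otimes k}\to\Lambda^k(\R^n)^*$. Every such map is a multiple of antisymmetrization, which kills any pair of symmetric indices. So the value is a sum of wedge products of $d\sigma(0)$ and $d\theta(0)$, as claimed.

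Up to a nonzero constant, the coefficient $\omega_{ij}(y_1,\dots,y_i;\varphi_1,\dots,\varphi_j)$ is the value at the origin of $\R^k$ for the family
$$
\sigma=\sum_{l=1}^is_l\,y_l,\qquad\theta=\sum_{l=1}^js_{i+2l-1}\,ds_{i+2l}\,\varphi_l .
$$
Thus $\omega_{ij}$ is unique, and it is smooth in all its arguments including $\sigma(0)$. Gauge invariance follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
This is the usual argument \cite[\S2.3]{DK}, carried out in $L^4$. Since $W^{1,4}(T)\subset C^0(T)$, the map
$$
(a,\zeta)\mapsto d_A^*\big(\exp(\zeta)^*(A+a)-A\big),\qquad L^4\times W^{1,4}_\perp\to W^{-1,4}_\perp,
$$
is smooth. Here $\perp$ means orthogonal to $\g^A$. Its derivative in $\zeta$ at the origin is the Laplacian, an isomorphism. The implicit function theorem gives a unique small zero $\zeta(a)$, with $\|\zeta(a)\|_{W^{1,4}}=O(\|a\|_{L^4})$. Put $g(a)=\exp\zeta(a)$. The bound on $a'$ follows, and uniqueness gives $g(a)=1$ for Coulomb $a$.

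Let $a$ be smooth. In a faithful representation, the equation expresses $\Delta g$ through terms at most quadratic in $\nabla g\in L^4$. So $g\in W^{2,2}$, and elliptic bootstrapping shows that $g$ is smooth. The linearization at this solution is elliptic and is invertible on $W^{1,4}_\perp$, and hence on every $W^{s,4}_\perp$ with $s\ge1$. The implicit function theorem in each of these spaces shows that $a\mapsto g(a)$ is smooth.

Suppose the last statement fails for arbitrarily small $\epsilon$. Then $g_n^*(A+a_n)=A+a_n'$, where $g_n\notin G^A$ and $a_n,a_n'$ are Coulomb and tend to zero in $L^4$. We have $\nabla g_n=g_na_n'-a_ng_n\to0$ in $L^4$. The inclusion $W^{1,4}\subset C^0$ is compact, so a subsequence converges in $W^{1,4}$ to an element of $G^A$. By the inverse function theorem, $g_n=\exp(\zeta_n)k_n$ with $k_n\in G^A$ and $\zeta_n\to0$ in $W^{1,4}_\perp$. The group $G^A$ preserves the Coulomb condition, so $\exp(\zeta_n)^*(A+a_n)$ is Coulomb. Uniqueness forces $\zeta_n=0$ for large $n$, a contradiction.
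\end{proof}

\begin{thebibliography}{BET21}

\bibitem[BE19]{BE} D.~Berwick-Evans, \emph{Supersymmetric localization, modularity and the Witten genus}, arXiv:1911.11015.

\bibitem[BET18]{BET2} D.~Berwick-Evans and A.~Tripathy, \emph{A model for complex analytic equivariant elliptic cohomology from quantum field theory}, arXiv:1805.04146.

\bibitem[BET21]{BET1} D.~Berwick-Evans and A.~Tripathy, \emph{A de Rham model for complex analytic equivariant elliptic cohomology}, Adv. Math. \textbf{380} (2021).

\bibitem[BG94]{BG} J.~Block and E.~Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem[Bis85]{Bis} J.-M.~Bismut, \emph{Index theorem and equivariant cohomology on the loop space}, Comm. Math. Phys. \textbf{98} (1985).

\bibitem[BK26]{BK} E.~Bouaziz and A.~A.~Khan, \emph{Equivariant elliptic cohomology via loop spaces}, arXiv:2611.05707.

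\bibitem[Bre72]{Bre} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Bun11]{Bun} U.~Bunke, \emph{String structures and trivialisations of a Pfaffian line bundle}, Comm. Math. Phys. \textbf{307} (2011).

\bibitem[BV85]{BV} N.~Berline and M.~Vergne, \emph{The equivariant index and Kirillov's character formula}, Amer. J. Math. \textbf{107} (1985).

\bibitem[CFL21]{CFL} M.~Coloma, D.~Fiorenza and E.~Landi, \emph{The (anti-)holomorphic sector in $\C/\Lambda$-equivariant cohomology, and the Witten class}, arXiv:2106.14945.

\bibitem[Dev96]{Dev} J.~Devoto, \emph{Equivariant elliptic homology and finite groups}, Michigan Math. J. \textbf{43} (1996).

\bibitem[DH26]{DH} G.~Dai and F.~Han, \emph{Elliptic Chern characters and elliptic Atiyah--Witten formula}, arXiv:2601.18126.

\bibitem[DK90]{DK} S.~Donaldson and P.~Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.

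\bibitem[DLZ26]{DLZ} G.~Dai, R.~Liang and Y.~Zhang, \emph{Quantization commutes with reduction of Chern--Simons gauge theory}, arXiv:2601.09666.

\bibitem[DV93]{DV} M.~Duflo and M.~Vergne, \emph{Cohomologie \'equivariante et descente}, Ast\'erisque \textbf{215} (1993).

\bibitem[FH13]{FH} D.~Freed and M.~Hopkins, \emph{Chern--Weil forms and abstract homotopy theory}, Bull. Amer. Math. Soc. \textbf{50} (2013).

\bibitem[Fre95]{Fre} D.~Freed, \emph{Classical Chern--Simons theory}, Part 1, Adv. Math. \textbf{113} (1995); Part 2, Houston J. Math. \textbf{28} (2002).

\bibitem[Gro07]{Gro} I.~Grojnowski, \emph{Delocalised equivariant elliptic cohomology}, Elliptic cohomology, London Math. Soc. Lecture Note Ser. \textbf{342}, 2007.

\bibitem[HM15]{HM} F.~Han and V.~Mathai, \emph{Exotic twisted equivariant cohomology of loop spaces, twisted Bismut--Chern character and T-duality}, Comm. Math. Phys. \textbf{337} (2015).

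\bibitem[JP90]{JP} J.~Jones and S.~Petrack, \emph{The fixed point theorem in equivariant cohomology}, Trans. Amer. Math. Soc. \textbf{322} (1990).

\bibitem[KM97]{KM} A.~Kriegl and P.~Michor, \emph{The convenient setting of global analysis}, Amer. Math. Soc., 1997.

\bibitem[KP84]{KP} V.~Kac and D.~Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984).

\bibitem[Liu95]{Liu} K.~Liu, \emph{On modular invariance and rigidity theorems}, J. Differential Geom. \textbf{41} (1995).

\bibitem[Loo76]{Loo} E.~Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976).

\bibitem[Rez20]{Rez} C.~Rezk, \emph{Looijenga line bundles in complex analytic elliptic cohomology}, Tunisian J. Math. \textbf{2} (2020).

\bibitem[Spo19]{Sp1} M.~Spong, \emph{A construction of complex analytic elliptic cohomology from double free loop spaces}, arXiv:1910.05659.

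\bibitem[Spo24]{Sp2} M.~Spong, \emph{Equivariant elliptic cohomology and the 2-loop groupoid}, arXiv:2405.18505.

\bibitem[ST23]{ST} N.~Sibilla and P.~Tomasini, \emph{Equivariant elliptic cohomology and mapping stacks}, arXiv:2303.10146.

\bibitem[Wal13]{Wal} K.~Waldorf, \emph{String connections and Chern--Simons theory}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\end{thebibliography}

\end{document}
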